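# Rigorous finite-size scaling of the correlation length along a smooth interface in the cubic-lattice Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the scaling of the transfer-matrix correlation length for the low-temperature Ising ferromagnet on an $\infty\times L\times M$ lattice that contains an interface. No solid-on-solid approximation is made. For antiperiodic boundary conditions we obtain the $2L$ largest eigenvalues with errors uniform in $L$ and $M$. This proves the scaling relation of Privman and Švrakić and determines its amplitude. It also gives a crossover function for the prefactor exponent $w$, which explains why Richards, Novotny and Rikvold found $w=0$ where $w=1/2$ was expected. For plus/minus boundary conditions we prove that the corresponding relation is false. If $L$ is even and $L/M$ is below a fixed constant, it overestimates the correlation length by a factor exponential in $M$.

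## I. Introduction

Below the roughening temperature $T_R$, an interface between coexisting phases follows a lattice plane and changes height only by forming steps. The free energy $s(T)$ per unit length of step governs crystal faceting and layer-by-layer growth. It also sets the longest correlation length in a bar that contains an interface, and so it can be extracted from a transfer matrix (TM).

Privman and Švrakić [1,2] treated the steps as a directed random walk. For a bar of width $L$ normal to the interface and breadth $M$ along it, they predicted

$$
\xi^{a}_{L,M}\approx \mu M^{w}e^{\beta sM}\Big[\sin\frac{\pi}{2L}\Big]^{-2} \tag{1}
$$

for antiperiodic boundary conditions, and

$$
\xi^{+/-}_{L,M}\approx \mu M^{w}e^{\beta sM}\Big[\sin\frac{3\pi}{2(L+2)}\,\sin\frac{\pi}{2(L+2)}\Big]^{-1} \tag{2}
$$

for plus/minus boundary conditions. Here $\beta=1/k_BT$. The exponent is $w=1/2$ if the direction of length $M$ is periodic and $w=0$ if it is free. The amplitude $\mu$ was not determined.

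Richards, Novotny and Rikvold [3] tested these relations on cross sections of up to 25 sites. Equation (1) gave sensible values of $s$, but at low temperatures it gave $w=0$ in the periodic case as well. Equation (2) gave no consistent values. They attributed both findings to corrections to scaling. Later numerical work on roughening includes Monte Carlo [4] and tensor-network [5] studies. To our knowledge, neither relation has been proved or disproved.

Several rigorous results are close to this problem. Dobrushin [6] and van Beijeren [7] proved that the interface is rigid at low temperatures. Miracle-Solé [8] obtained a convergent expansion for the step free energy. Borgs and Imbrie [9] derived the TM splitting for finitely many coexisting phases, including the exponent $w=1/2$ in two dimensions that appears in Ref. [10]. Their theory could be applied here by treating a column of $L$ spins as one variable, but the temperature range would then shrink as $L$ grows. For height functions between two walls, repulsion to the middle layer is known at low temperatures [11,12], and Mihailescu and Peled [13] recently proved it at all temperatures on a two-dimensional base. Those models have no bubbles or overhangs.

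This article has three aims:

(i) to prove Eq. (1) for the full Ising model, in a temperature range independent of $L$ and $M$;

(ii) to find the amplitude and the finite-size crossover of $w$;

(iii) to show that Eq. (2) fails even for arbitrarily large systems.

Section II fixes the notation. Sections III and IV treat antiperiodic boundary conditions, Sec. V treats plus/minus boundary conditions, and Sec. VI discusses what remains open. The longer proofs are in the appendices.

## II. Model and Methods

The spins $\sigma(x,y,z)=\pm1$ have nearest-neighbor coupling $J=1$. A bond joining unequal spins is *broken* and has weight $t=e^{-2\beta}$. The coordinate $x$ is longitudinal, and $z$ takes $M\ge3$ values with periodic or free boundary conditions. In the $y$-direction we impose one of the following:

- Antiperiodic: $\sigma(x,y+L,z)=-\sigma(x,y,z)$, with $L\ge3$.
- Plus/minus: $1\le y\le L$, with $\sigma=+1$ at $y=0$ and $\sigma=-1$ at $y=L+1$.

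A *slice* has fixed $x$, a *layer* has fixed $y$, a *row* has fixed $z$, and a *column* has fixed $(x,z)$. The symmetric TM between slices, $\mathsf T$, is positive definite. Its two largest eigenvalues give $\xi=1/\ln(\Lambda_0/\Lambda_1)$.

The letters $C$ and $c$ denote positive constants that may change from line to line. They, and the constants in $O(\cdot)$, are independent of $\beta$, $L$ and $M$ unless we say otherwise. *Low temperature* means $t\le t_0$ for an absolute constant $t_0>0$.

In the antiperiodic case $\mathsf T$ commutes with the unit shift $U$ in $y$. Since $U^{2L}=1$, the eigenvalues of $U$ are $e^{ik}$ with $k$ a multiple of $\pi/L$. There are $2L$ *flat* column configurations $\phi_h$, $h\in\mathbb Z_{2L}$, each with one broken bond per period. For $|j|\le L$, $\phi_h$ and $\phi_{h+j}$ differ at $|j|$ sites per period.

The trace $\operatorname{Tr}\mathsf T^KU^j$ is the partition function with $\sigma(x+K,y,z)=\sigma(x,y-j,z)$. The screw condition $j=1$ forces one step into the interface, as in Monte Carlo work [14]. We define the step free energy by

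$$
\beta s=-\lim_{M\to\infty}\frac1M\ln\frac{\operatorname{Tr}\mathsf T^KU}{\operatorname{Tr}\mathsf T^K},\qquad L=M,\quad K=M^2, \tag{3}
$$

with $z$ periodic. The limit is shown to exist in Sec. IV.

We use the cluster expansion in the following form. Each polymer $\gamma$ has an integer *order* $|\gamma|\ge1$, a weight, and a connected support of at most $C|\gamma|$ vertices in a graph of bounded degree. Two polymers *touch* if their supports overlap or are adjacent, and are compatible otherwise. A family is *tame* if the absolute weights of its members of order $n$ that contain any given vertex sum to at most $(Ct)^n$. For a tame family at low temperature, the Kotecký–Preiss theorem [15] gives two facts.

**(P1)** The partition function $Z$ of compatible polymers satisfies $\ln Z=\sum_X\Phi(X)$, where $X$ runs over clusters. Here $\Phi(X)$ is the product of the weights in $X$ times a coefficient fixed by the multiplicities and by which polymers touch. The clusters are again tame, with orders added.

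**(P2)** Forbidding the polymers that touch a set $A$ multiplies $Z$ by

$$
\exp\Big[-\sum_{X\text{ touching }A}\Phi(X)\Big]=\sum_{\mathcal X}\prod_{X\in\mathcal X}\Psi(X),\qquad \Psi=e^{-\Phi}-1 .
$$

The sum runs over finite sets $\mathcal X$ of clusters touching $A$, which we call *decorations*. Decorations of total order $m$ have absolute weight at most $C^{\#A}(Ct)^m$ in all.

## III. The Antiperiodic Spectrum

Let $\Lambda(k)$ be the largest eigenvalue of $\mathsf T$ in the sector $U=e^{ik}$.

**Theorem 1.** *At low temperature, for all $L,M\ge3$ and either boundary condition in $z$, each $\Lambda(k)$ is simple in its sector, and*

$$
\ln\frac{\Lambda(0)}{\Lambda(k)}=4\sin^2\frac k2\,\Big[\Gamma_{L,M}+O\big((Ct)^{2M}\big)\Big]. \tag{4}
$$

*Here $\Gamma_{L,M}$ is the weight per unit length of a single step, defined in Eq. (A5). All other eigenvalues are at most $(Ct)^{1/4}\Lambda(0)$.*

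The proof is in Appendix A. The $2L$ largest eigenvalues thus form the band of a particle hopping on a ring of $2L$ sites. The error in Eq. (4) is also multiplied by $\sin^2(k/2)$, so the result remains useful for arbitrarily large $L$.

## IV. The Step Free Energy

### A. The weight of a step

**Theorem 2.** *At low temperature there are functions $\psi_L(q)$ and numbers $\alpha_L$, independent of $M$, such that for all $L,M\ge3$*

$$
\Gamma_{L,M}=t^M\Big[1+O\big((Ct)^{M/2}\big)\Big]\times
\begin{cases}\displaystyle\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{M\psi_L(q)}, & z\text{ periodic},\\[2mm] e^{\alpha_L+M\psi_L(0)}, & z\text{ free}.\end{cases} \tag{5}
$$

*The function $\psi_L$ is even, $2\pi$-periodic, real for real $q$, and analytic for $|\operatorname{Im}q|\le1$. In that strip,*

$$
\psi_L(q)=2t\cos q+O(t^2),\qquad\text{and}\qquad \alpha_L=-2t+O(t^2). \tag{6}
$$

*As $L\to\infty$, $\psi_L$ and $\alpha_L$ converge to limits $\psi$ and $\alpha$ with errors $O((Ct)^{cL})$.*

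The proof, in Appendix B, gives $\psi_L$ and $\alpha_L$ as convergent expansions. Put

$$
\beta s_L=2\beta-\psi_L(0),\qquad D_L=-\psi_L''(0)=2t+O(t^2),\qquad u=D_LM .
$$

The limit $D$ of $D_L$ measures the mean-square wandering of a step per unit length.

The limit of $s_L$ is the step free energy of Eq. (3). To see this, take $L=M$ and $K=M^2$. By Theorems 1 and 2,

$$
[\Lambda(k)/\Lambda(0)]^K=1-2K\Gamma_{L,M}(1-\cos k)[1+o(1)]
$$

uniformly in $k$. The remaining eigenvalues contribute at most $2^{M^2}(Ct)^{M^2/4}\Lambda(0)^K$ to either trace, which is negligible. The ratio in Eq. (3) is therefore $K\Gamma_{L,M}[1+o(1)]$. Hence $\beta s=2\beta-\psi(0)$.

### B. The scaling relation

Equation (5) gives $\Gamma_{L,M}\ge c(t/2)^M$, so the relative error in Eq. (4) is $O((Ct)^M)$. For $L\ge3$ we have $\sin^2(\pi/L)\ge3\sin^2(\pi/2L)$. It follows that $\Lambda_1=\Lambda(\pm\pi/L)$.

To evaluate the integral, write

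$$
\psi_L(q)-\psi_L(0)=-D_L(1-\cos q)+R(q).
$$

The term $2t\cos q$ cancels from $R$, and $R$ vanishes to fourth order at $q=0$. Cauchy's estimates then give $|R(q)|\le Ct^2q^4$ on $[-\pi,\pi]$. Dropping $R$ changes $\int e^{M[\psi_L(q)-\psi_L(0)]}dq/2\pi$ by at most

$$
Ctu\int_{-\pi}^{\pi}q^4e^{-cuq^2}dq\le Ct\min(u,u^{-3/2}).
$$

What remains is $e^{-u}I_0(u)$, where $I_0$ is the modified Bessel function. This is of order $(1+u)^{-1/2}$. We have proved that, at low temperature and for all $L,M\ge3$,

$$
\xi^a_{L,M}=\frac{e^{\beta s_LM}\,\big[1+O\big((Ct)^{M/2}\big)\big]}{4\sin^2(\pi/2L)}\times
\begin{cases}\dfrac{e^{u}}{I_0(u)}\Big[1+O\big(t\min(u,u^{-1})\big)\Big], & z\text{ periodic},\\[3mm] e^{-\alpha_L}, & z\text{ free}.\end{cases} \tag{7}
$$

Now fix $T$ and let $M\to\infty$ with $L\ge\ln M$. Then $M(s_L-s)\to0$, and the ratio of the two sides of Eq. (1) tends to one, with

$$
w=\tfrac12,\quad \mu=\sqrt{\pi D/8}\quad(z\text{ periodic});\qquad\quad w=0,\quad \mu=\tfrac14e^{-\alpha}\quad(z\text{ free}). \tag{8}
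$$

In particular, $\mu$ does not depend on the aspect ratio.

### C. The effective exponent

In Ref. [3], Eq. (1) was solved for $s$, $w$ and $\mu$ using three values of $M$. Take these to be $M$, $2M$ and $3M$, at fixed $L$ with $z$ periodic. By Eq. (7), the procedure returns

$$
w_{\rm eff}=\frac{\ln\big[I_0(u)I_0(3u)/I_0(2u)^2\big]}{\ln(4/3)}+O(t). \tag{9}
$$

The main term is of order $u^2$ for small $u$ and tends to $1/2$ for large $u$. The crossover lies at $M\sim e^{2\beta}/2$, where a step typically has one kink.

For any three fixed sizes, Eq. (7) likewise gives $w_{\rm eff}\to0$ as $T\to0$, which is what was observed. The limits $T\to0$ and $M\to\infty$ do not commute.

With $z$ free there is no such crossover. The estimate $\ln(\xi^a_{L,M+1}/\xi^a_{L,M})$ then equals $\beta s$ up to $O((Ct)^{M/2}+(Ct)^{cL})$.

## V. Plus/Minus Boundary Conditions

Equation (2) treats all heights between the walls as equivalent. The walls, however, repel the interface. When $L$ is even there is a single middle height, and the interface can be pinned there.

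**Theorem 3.** *Let $L=2n$ be even and $z$ periodic.*

*(a) At low temperature, and for $L\le cM$,*

$$
\xi^{+/-}_{L,M}\le C\big(M^4+Me^{C\beta L}\big). \tag{10}
$$

*(b) At every $T$ below the square-lattice critical temperature $T_c^{2D}$, and for fixed $L$,*

$$
\limsup_{M\to\infty}\frac1M\ln\xi^{+/-}_{L,M}\le-\frac L{16}\ln\big(1-\sinh^{-4}2\beta\big). \tag{11}
$$

At low temperature $\beta s\ge\beta$. Part (a) therefore shows that Eq. (2) is too large by a factor exponential in $M$ whenever $L$ is even and $L/M$ is below a small absolute constant. This holds for any $\mu$ and $w$. For fixed even $L$, the correlation length grows at most polynomially in $M$.

Part (b) reaches the temperatures used in practice. Reference [3] approximates $\beta s$ by the square-lattice value $2\beta+\ln\tanh\beta$. The right side of Eq. (11) is smaller than this for $L\le4$ when $k_BT\le2$, and for $L\le100$ when $k_BT\le1.5$.

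For the proof, set

$$
\ell=8M^4,\qquad d=\lceil Me^{B\beta L}\rceil,\qquad K=\ell+3d,
$$

where $B$ is a large absolute constant. Let $\nu^\pm$ be the Gibbs measure on $|x|<K$ with all spins at $x=\pm K$ equal to $+1$ for $\nu^+$ and to $-1$ for $\nu^-$. Write $\operatorname{osc}f=\max f-\min f$.

**Lemma 1.** *If $\nu^+f-\nu^-f\le(1-\delta)\operatorname{osc}f$ for every increasing function $f$ of the slice $x=0$, then $\xi^{+/-}\le K/\delta$.*

*Proof.* The slices of the infinite bar form a Markov chain whose transition matrix $Q$ has eigenvalues $\Lambda_i/\Lambda_0$. By the FKG inequality, $Q$ preserves increasing functions, and $\nu^-f\le Q^Kf\le\nu^+f$ for such functions. Hence $\operatorname{osc}Q^{mK}f\le(1-\delta)^m\operatorname{osc}f$ for all $m$. Every function is a difference of increasing ones, so $(\Lambda_1/\Lambda_0)^K\le1-\delta$. ∎

The next two lemmas are proved in Appendix C. The *extent* of a set is the difference between its largest and smallest $x$-coordinates.

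**Lemma 2.** *Let $T<T_c^{2D}$ and $n+1\le y_0\le L$. Let $\omega$ be the Fortuin–Kasteleyn (FK) configuration of the square-lattice Ising model on the cylinder $|x|\le K-d$, with free ends. Then $\nu^+$ and $\omega$ can be coupled so that, with probability at least $1-e^{-\beta LM}$, every site of layer $y_0$ whose $\omega$-cluster has extent at least $d$ has spin $-1$.*

**Lemma 3.** *At low temperature and for $L\le M/B$, the $\nu^+$-probability that a path of plus spins in $y\ge n+1$ joins $x=0$ to $|x|=\ell-1$ is at most $1/(2LM)$.*

*Proof of Theorem 3(a).* Let $v$ be a site with $y\ge n+1$, and let $v'$ be its image under $y\mapsto L+1-y$. Put $\zeta_v=(\sigma_v+\sigma_{v'})/2$ and $p_v=(\sigma_v-\sigma_{v'})/2$. Reflection combined with spin reversal exchanges $\nu^+$ and $\nu^-$. Therefore

$$
\nu^+\sigma_v-\nu^-\sigma_v=\nu^+\sigma_{v'}-\nu^-\sigma_{v'}=2\,\nu^+\zeta_v .
$$

Given $p$, the variables $\zeta$ on $\{p=0\}$ form a zero-field Ising ferromagnet with plus values at $x=\pm K$. Indeed, the walls couple only to $p$, and each middle bond $\sigma_v\sigma_{v'}=1-2p_v^2$ is fixed.

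By the FK representation, $\nu^+\zeta_v$ is at most the probability that $v$ is joined to $x=\pm K$ by sites with $\zeta=+1$. Such sites have $\sigma=+1$. For $v$ in the slice $x=0$, Lemma 3 bounds this probability by $1/(2LM)$. A monotone coupling of $\nu^+$ and $\nu^-$ therefore agrees on the whole slice with probability at least $1/2$. Lemma 1 gives $\xi^{+/-}\le2K$. ∎

*Proof of Theorem 3(b).* Here constants may depend on $\beta$ and $L$, and $d=O(M)$. Let $m_0=(1-\sinh^{-4}2\beta)^{1/8}$. Below $T_c^{2D}$, the planar FK percolation probability is $m_0$, and dual connections decay exponentially, uniformly in the boundary conditions [16,17].

The $\omega$-cluster of a site at $x=0$ reaches any fixed distance $r$ with probability at least $m_0-o(1)$. It can then fail to have extent $d$ in only two ways. Either a dual circuit of diameter at least $r$ surrounds the site, or a dual circuit winds around the cylinder. Together these have probability at most $Ce^{-cr}+o(1)$. Letting $r\to\infty$, Lemma 2 gives $\nu^+(\sigma_v=-1)\ge m_0-o(1)$ for each $v$ in the upper half of the slice.

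By FKG, the whole upper half of the slice is minus with probability at least $\delta=[m_0-o(1)]^{LM/2}$. On this event the slice is at most $\phi$, the configuration that is plus for $y\le n$ and minus above. For increasing $f$ we get

$$
\nu^+f\le\delta f(\phi)+(1-\delta)\max f .
$$

By symmetry, $\nu^-f\ge\delta f(\phi)+(1-\delta)\min f$. Lemma 1 now gives Eq. (11), since $K$ is polynomial in $M$. ∎

## VI. Discussion and Conclusion

The two discrepancies reported in Ref. [3] have different explanations. For antiperiodic boundary conditions, Eq. (1) is asymptotically exact. The value $w=0$ belongs to a regime of nearly straight steps, described by Eq. (7). For plus/minus boundary conditions, Eq. (2) itself fails, and larger systems will not in general remove the failure. Of the geometries considered, antiperiodic $y$ with free $z$ is the best suited to measuring $s$, because its errors are exponentially small.

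Apart from Theorem 3(b), the results require $t\le t_0$. We have not computed $t_0$, and we prove nothing near $T_R$ or in the rough phase. Theorem 3 does not cover odd $L$, and part (a) does not cover large $L/M$.

We expect the amplitude in Eq. (2) to be wrong for $L\approx M$ as well. A wall at distance $h$ should cost roughly $Mt^{4h}$ per unit length, which exceeds the step weight $t^M$ for $h\lesssim M/4$. The interface would then be excluded from a finite fraction of the width. This last argument is heuristic.

## Appendix A: Proof of Theorem 1

The decomposition into decorated walls follows the ideas of Refs. [6,18]. The additional step is to give the walls a phase, so that each $\Lambda(k)$ becomes the exponential of a cluster expansion.

### 1. Bubbles

Consider $\operatorname{Tr}\mathsf T^KU^j$ for large $K$. Represent each broken bond by its dual plaquette. Call two plaquettes adjacent if they intersect, and call the connected components *contours*.

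Each contour contains an even number of the bonds of every elementary square. It is thus a $\mathbb Z_2$ cocycle on the lattice, which is a 3-torus or a 2-torus times an interval. The broken sets of configurations are exactly the cocycles in one fixed cohomology class, each arising from two configurations. This class is odd on every column.

Call a contour of class zero a *bubble*. Distinct contours have zero cup product, because they share no elementary square. The cohomology ring is an exterior algebra over $\mathbb Z_2$, so all nonzero classes among the contours coincide. They therefore equal the total class. Every contour other than a bubble crosses each column an odd number of times.

A *skeleton* is a configuration without bubbles, and $F$ denotes its broken set. If some column is flat, a configuration is a skeleton exactly when $F$ is connected.

Bubbles, with weight $t^{\text{area}}$, are tame. Summing over those that do not touch $F$ and using (P2) gives

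$$
\operatorname{Tr}\mathsf T^KU^j=Z_b\sum_{(\sigma,\mathcal X)}t^{|F|}\prod_{X\in\mathcal X}\Psi(X), \tag{A1}
$$

where the sum runs over decorated skeletons. Small clusters do not feel the identification in $x$. Hence $\ln Z_b=Kf+O(KLM(Ct)^{K/4})$, with $f$ independent of $j$ and $K$.

### 2. Walls

Call a column *defective* if at least one of the following holds:

- it is not flat;
- it differs from a nearest-neighbor column;
- it contains an endpoint of a bond of some $X\in\mathcal X$.

Split the defective columns into components, counting diagonal neighbors as adjacent. For a component $V$, let $\partial V$ be the set of adjacent columns, all of which are flat. Let $F_V$ be the part of $F$ over $V\cup\partial V$.

*Provided some column is not defective, $F$ is connected if and only if every $F_V$ is connected.* To see this, note that each component of $F_V$ crosses all columns of $V\cup\partial V$ with the same parity. A column of $\partial V$ is crossed once. So exactly one component is odd, and it contains all the plaquettes over $\partial V$. Any other component lies over $V$ and is a separate contour of $F$. Conversely, if there are no such components, every contour meets a flat column and is odd, so there is only one contour.

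Let $e$ be the number of plaquettes over $V$ in excess of one per column. The *order* of $V$ is $e$ plus the orders of the clusters over $V$. Its *weight* is $t^e\prod\Psi(X)$, taken over those clusters. If the order is $m$, then $\#V\le2m$ and $|F_V|\le Cm$.

A *wall* $\gamma$ is a decorated skeleton on the infinite bar whose defective set is a single finite component, taken modulo $U$. That component is its support, and we write $W(\gamma)$ for its weight.

Walls are tame, uniformly in $L$ and $M$. Modulo $U$, there are at most $C^m$ choices for the connected set $F_V$ over a given column, and (P2) bounds the decorations.

The base is a cylinder or a strip, so each component of the complement of the support has a connected border. It therefore carries a single flat state $\phi_h$. The *jump* $j(\gamma)$ is the value of $h$ at $x=+\infty$ minus its value at $x=-\infty$, chosen with $|j|\le L$. The two end states differ at $|j|M$ sites of a slice, and each of the corresponding $x$-lines contains a broken bond. Thus

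$$
|\gamma|\ge|j(\gamma)|\,M. \tag{A2}
$$

### 3. The trace

In Eq. (A1), call a component $V$ *winding* if it does not lift to finite sets in the infinite bar.

Suppose first that no component winds. Each component then defines a wall, by filling the complementary regions with their flat states. Conversely, compatible walls can be glued together. Each lies in one complementary region of any other, and its vertical position is fixed by matching flat states. A decorated skeleton is thus specified by its walls and by one label in $\mathbb Z_{2L}$. The only constraint is $\sum j(\gamma)=j$ modulo $2L$.

These configurations contribute $t^{KM}\sum_ke^{-ikj}Z_K(k)$ to the sum in Eq. (A1). Here $Z_K(k)$ is the partition function of walls with weights $W(\gamma)e^{ikj(\gamma)}$. By (P1),

$$
\ln Z_K(k)=Kg(k)+O\big(KM(Ct)^{K/4}\big),\qquad g(k)={\sum_Y}'\,\Phi(Y)\cos kj(Y). \tag{A3}
$$

The primed sum runs over clusters of walls modulo $x$-translation, $\Phi$ is evaluated at $k=0$, and $j(Y)$ is the sum of the jumps. We have used the reflection $x\mapsto-x$, which reverses all jumps.

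Now suppose that some components wind. A wall that separates the two ends of the bar would touch them. The other walls therefore have jump zero and can be erased or inserted freely. Let the winding components have total order $m$, so that $m\ge K/2$. By (P2), the sum over the other walls is at most $C^mZ_K(0)$ in absolute value.

Every connected piece of every winding $F_V$ meets the slice $x=0$. This includes the case in which all columns are defective. The winding components of total order $m$ therefore have absolute weight at most $C_{L,M}(Ct)^m$, where $C_{L,M}$ is independent of $K$. Their whole contribution is at most $C_{L,M}(Ct)^{K/2}t^{KM}Z_K(0)$.

Put $\lambda(k)=t^Me^{f+g(k)}$. By Eq. (A2), $\lambda(k)/\lambda(0)=1+O((Ct)^M)$. Let $\Pi_k$ project on the sector $k$. A Fourier transform in $j$ gives

$$
\big|\operatorname{Tr}\mathsf T^K\Pi_k-\lambda(k)^K\big|\le C_{L,M}\,K\,(Ct)^{K/4}\lambda(0)^K \tag{A4}
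$$

for all large $K$. The eigenvalues of $\mathsf T$ are positive. Letting $K\to\infty$ shows that $\Lambda(k)=\lambda(k)$ is simple in its sector and that all other eigenvalues are at most $(Ct)^{1/4}\lambda(0)$.

### 4. The band

Equation (A3) gives

$$
\ln\frac{\Lambda(0)}{\Lambda(k)}={\sum_Y}'\,\Phi(Y)\,[1-\cos kj(Y)].
$$

Consider the clusters in which one wall has jump $+1$ and all others have jump zero. Their sum is the part of $\ln Z$ that is linear in the weights of the walls of jump $+1$. By (P2), it equals

$$
\Gamma_{L,M}={\sum_{\gamma:\,j(\gamma)=1}}'\;W(\gamma)\sum_{\mathcal Y}\prod_{Y\in\mathcal Y}\Psi(Y), \tag{A5}
$$

where $\mathcal Y$ runs over decorations of $\gamma$ by clusters of zero-jump walls. Together with their mirror images, these clusters contribute $2\Gamma_{L,M}(1-\cos k)$.

By Eq. (A2), every other cluster with $j(Y)\ne0$ has order $m\ge2M$ and $|j(Y)|\le m$. Since $1-\cos kj\le j^2(1-\cos k)$, such clusters contribute at most

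$$
(1-\cos k)\,M\sum_{m\ge2M}m^2(Ct)^m .
$$

This proves Eq. (4). ∎

## Appendix B: Proof of Theorem 2

We resolve a step into a one-dimensional gas of kinks, as Gallavotti [19] did for the planar interface.

Call a pair $(\gamma,\mathcal Y)$ in Eq. (A5) a *step*. Its order is the sum of the orders of $\gamma$ and $\mathcal Y$, and its *excess* is its order minus $M$. Normalize it to have the state $\phi_0$ at $x=-\infty$.

Every row of its skeleton has at least one broken $x$-bond. If a row has exactly one, it equals $\phi_0$ up to some position and $\phi_1$ beyond it. Call a row *regular* if three conditions hold:

- it has exactly one broken $x$-bond;
- it equals its neighboring rows;
- it meets no decorating cluster, whether of bubbles or of walls.

An irregular row has an extra broken $x$-bond, touches a broken $z$-bond, or meets a cluster. A step of excess $m$ therefore has at most $2m$ irregular rows. By tameness and (P2), the steps with no regular row contribute at most

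$$
M\sum_{m\ge M/2}(Ct)^{M+m}=t^M\,O\big((Ct)^{M/2}\big). \tag{B1}
$$

For any other step, a *kink* is its restriction to a maximal interval of irregular rows, taken modulo $x$-translation. The weight of the step is a product over kinks and regular rows, because no cluster crosses a regular row.

The constraints on a step also factorize:

- A cluster can touch the step only within the rows of its kink and the adjoining regular rows, and the kink determines those rows.
- A bubble in the skeleton would lie within one kink, since every plaquette of a regular row belongs to the main contour.
- Defective columns always connect the two sides of a kink. Otherwise a path of non-defective columns would join $\phi_0$ to $\phi_1$. So connectedness of the support is a condition on each kink separately.

Hence kinks may be chosen independently, provided that their intervals are separated by at least one row.

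Consider a kink with $r$ rows. Define its order $m$ as its share of the excess, and its weight as its factor in the step weight divided by $t^r$. Let $\Delta$ be the displacement in $x$ that it produces. Then $r\le2m$. Also $|\Delta|\le m$, because the first and last rows differ at $|\Delta|$ sites.

Counting as for walls and applying (P2), the kinks of order $m$ through a given row have absolute weight at most $\sum_{r\le2m}r\,t^{-r}(Ct)^{m+r}\le(C't)^m$. They remain tame after multiplication by $e^{iq\Delta}$, for $|\operatorname{Im}q|\le1$.

Extra broken $x$-bonds or $y$-bonds in a row occur in pairs, and every cluster has order at least two. The only kinks of order one therefore consist of a single broken $z$-bond. They have $\Delta=\pm1$ and weight $t$.

A kink that contains no free boundary row does not depend on $M$, since it and all its clusters avoid the adjoining rows. Define $\psi_L(q)$ as the sum, per row, of the cluster weights of these kinks on the line $z\in\mathbb Z$, with the factors $e^{iq\Delta}$ included. Then (P1) gives analyticity and the first part of Eq. (6). The reflection $z\mapsto-z$ shows that $\psi_L$ is even, and hence real for real $q$.

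Let $\Xi_M(q)$ be the partition function of kinks on the $M$ rows, with at least one row regular. A cluster of kinks that covers $M$ rows has order at least $M/2$.

If $z$ is periodic, the displacements must sum to zero. Hence

$$
t^{-M}\Gamma_{L,M}=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\Xi_M(q)+O\big((Ct)^{M/2}\big),\qquad \ln\Xi_M(q)=M\psi_L(q)+O\big((Ct)^{M/2}\big).
$$

If $z$ is free, there is no constraint, and $\Xi_M(0)$ replaces the integral. The clusters that meet only one boundary row produce a correction independent of $M$, so

$$
\ln\Xi_M(0)=M\psi_L(0)+\alpha_L+O\big((Ct)^{M/2}\big).
$$

The kinks of order one contribute $2t(M-1)$, which gives $\alpha_L=-2t+O(t^2)$.

In both cases the main term is positive and at least $ce^{-CtM}$. The additive errors are thus also relative errors of the stated size, which proves Eq. (5).

Finally, a cluster of kinks of order $m$ is built from connected sets of at most $Cm$ plaquettes. If $L>Cm$, none of them can wrap around the $y$-direction, and the terms of order $m$ do not depend on $L$. Tameness then gives the convergence as $L\to\infty$. ∎

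## Appendix C: Proofs of Lemmas 2 and 3

### 1. Proof of Lemma 2

We fold the system about a layer, following van Beijeren [7] and Messager and Miracle-Solé [20]. Because the layer is off center, the fold produces a weak magnetic field. Mihailescu and Peled [13] use an off-center symmetry and the resulting field for height functions.

For $y_0\le y\le L+1$, put $y'=2y_0-y$, and note that $y'\ge1$. Define

$$
\zeta=\tfrac12(\sigma_y+\sigma_{y'}),\qquad p=\tfrac12(\sigma_y-\sigma_{y'}).
$$

Let $\mathcal P$ consist of all the variables $p$ and all spins below the image of the upper wall. Given $\mathcal P$, the variables $\zeta$ on $\{p=0\}$ form an Ising ferromagnet. Its coupling is 1 within layer $y_0$, where $\zeta=\sigma$, and 2 on all other bonds. Its boundary values are $+1$ on the *ends* $x=\pm K$, and $-1$ on the *roof*, the set of sites at $y=L+1$ with $p=0$.

Introduce FK bonds for this model [16]. The joint law of $\mathcal P$ and the bonds is $\mathbb P^0$ conditioned on the event $E$ that no end site is connected to the roof. Here $\mathbb P^0$ has weight $2^{N}$ times a product of local factors, where $N$ counts the clusters that meet neither the ends nor the roof. Each local factor lies between $e^{-C\beta}$ and $e^{C\beta}$.

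Changing $O(1)$ variables therefore changes the weight by a factor of at most $e^{C\beta}$. This has two consequences:

- Closing all bonds to the ends shows that $\mathbb P^0(E)\ge e^{-C\beta LM}$.
- Condition on all variables in the slices up to $x$, and choose a site with $p=0$ in slice $x$. With probability at least $\rho=e^{-C\beta L}$, it is joined to the roof through the next slice. Indeed, it suffices to set $p=0$ in the adjacent column and open $O(L)$ bonds.

Start from any site and follow its cluster to the right, one slice at a time, using only the slices visited so far. Each time it reaches a new slice, it has conditional probability at least $\rho$ of being joined to the roof. Apply this to a leftmost site of a cluster. Under $\mathbb P^0(\cdot\mid E)$, the probability that some cluster of extent at least $d$ avoids the roof is at most

$$
CKLM\,e^{C\beta LM}(1-\rho)^{d-1}\le e^{-\beta LM},
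$$

provided $B$ is large.

Outside this event, the clusters of the ends avoid $|x|\le K-d$. Condition on these clusters and on $\mathcal P$. The remaining bonds have an ordinary FK law with the roof wired. Whenever the end clusters avoid $|x|\le K-d$, the comparison between boundary conditions [16] shows that the bonds of layer $y_0$ in this region dominate $\omega$. An $\omega$-cluster of extent at least $d$ is then joined to the roof, so its spins are $-1$. ∎

### 2. Proof of Lemma 3

*Step 1: plus spins in the lowest layer.* Apply Lemma 2 with $y_0=n+1$. The configuration $\omega$ dominates independent percolation in which a bond is closed with probability at most $2t$ [16]. Call the connected components of the edges dual to its closed bonds *cracks*. The probability that a crack with at least $M$ edges meets $|x|\le\ell+d$ is at most $CKM(Ct)^M$.

Exclude this event and the exceptional event of Lemma 2. Every plus site of layer $n+1$ with $|x|<\ell$ is then enclosed by a crack with $r$ edges, where $4\le r<M$. Such a crack encloses at most $r^2$ sites, all within distance $r$ of it. We *mark* the upper face of each of these plus sites.

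*Step 2: marked plaquettes are sparse.* We show that, with high probability, every connected set $\mathcal A$ of $N\ge\ell$ plaquettes in $|x|\le\ell$ has at most $N/8$ marked plaquettes. The argument is of the type used for greedy lattice animals [21].

Suppose that $\mathcal A$ has more. Since $\sum_{r\ge4}r^{-2}<1$, there is an $r$ for which at least $k=\lceil N/8r^4\rceil$ cracks with $r$ edges lie within distance $r$ of the projection of $\mathcal A$.

Order $k$ of these cracks along a walk of at most $2N$ steps that visits all of $\mathcal A$. Choose in each a root edge within distance $r$ of the walk. The distances between successive roots sum to at most $Cr^4k$. There are therefore at most $C\ell M(Cr^4)^{2k}$ possible sequences of roots.

Given the roots, $k$ distinct cracks with $r$ edges occur with probability at most $(Ct)^{rk}$. We have $r^8\le C^r$ and $rk\ge N/8M^3$. Summing over $r<M$ and $N\ge8M^4$ bounds the failure probability by $C\ell M^5(Ct)^M$.

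*Step 3: a Peierls argument above the layer.* Fix a configuration of layer $n+1$ that has the property in Step 2. Let

$$
\mathcal R=\{|x|<\ell,\ n+2\le y\le L\}.
$$

The event in the lemma is increasing, so we may set the spins at $x=\pm\ell$ to $+1$.

Draw the boundary of the set of plus sites of $\mathcal R$, including its faces on the surface of $\mathcal R$, and split it into contours. Each contour encloses a subset of $\mathcal R$. It has weight $t^{|\gamma|-2b(\gamma)}$, where $b(\gamma)$ counts its faces that are marked or lie on the two end planes. Erasing contours shows that prescribed contours all occur with probability at most the product of their weights.

Suppose that the path exists, and stop it when it first reaches $|x|=\ell-1$. For each of its sites in layer $n+1$, take the marked upper face. For each of its maximal segments in $\mathcal R$, take a contour that encloses the segment. Where a segment meets layer $n+1$, that contour contains the marked face between them.

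The union is a connected set $\mathcal A$ of $N\ge\ell$ plaquettes. At most $N/8$ of them are marked, and at most $LM\le N/16$ lie on the end planes. Its contours therefore satisfy

$$
\sum\big(|\gamma|-2b(\gamma)\big)\ge\frac{7N}8-2\Big(\frac N8+\frac N{16}\Big)=\frac N2 .
$$

There are at most $C\ell LM\,C^N$ choices of $\mathcal A$ together with its contours. The conditional probability of the path is thus at most $C\ell LM(C\sqrt t)^{\ell}$.

Collecting the errors, the probability in the lemma is at most

$$
e^{-\beta LM}+CKM(Ct)^M+C\ell M^5(Ct)^M+C\ell LM(C\sqrt t)^{\ell}.
$$

For $L\le M/B$ we have $K\le CM^4t^{-M/2}$. At low temperature the sum is therefore at most $1/(2LM)$. ∎
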